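\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\1}{\mathbf 1}
\renewcommand{\d}{\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{[\![#1]\!]}
\DeclareMathOperator{\Law}{Law}
\allowdisplaybreaks

\title{McKean--Vlasov equations driven by arbitrary L\'evy noise:\\
an integral test for existence, uniqueness\\ and propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

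\begin{abstract}
We determine the L\'evy noises for which McKean--Vlasov equations with Lipschitz coefficients are well posed. The noise is an arbitrary L\'evy process or cylindrical L\'evy process. The coefficients depend on the state and on its law, and laws are compared in the truncated Wasserstein distance of order $p\in[1,2]$. We prove that existence, uniqueness and propagation of chaos for all such equations in Hilbert spaces are each equivalent to one integral test on the large jumps of the noise. In finite dimensions, the case $p=2$ decides, for every L\'evy measure, the uniqueness question raised by Jourdain, M\'el\'eard and Woyczynski. Whenever the test fails, we construct a bounded Lipschitz equation with no solution on any time interval, and another whose particle system, started from independent and identically distributed data, has a random limit.
\end{abstract}

\noindent\textbf{\textit{AMS 2020 subject classification:}} 60H10, 60H15, 60G51, 60K35

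\section{Introduction}

A McKean--Vlasov equation describes a typical member of a large population of weakly interacting particles. Its coefficients depend on the law of the solution. For Brownian noise and Lipschitz coefficients the theory is classical \cite{McK,Sz}: there is exactly one solution, and the empirical measure of the particles converges to its law. For noise with heavy tails no moments are available, and it is natural to compare laws in the truncated distance
\[
d_p(\mu,\nu)=\inf\Big\{\big(E[\norm{\xi-\zeta}^p\wedge1]\big)^{1/p}:\ \Law(\xi)=\mu,\ \Law(\zeta)=\nu\Big\}.
\]

Large jumps are harmless for an ordinary stochastic differential equation, since one can stop before they occur. This is not possible when the coefficients depend on the law. A rare jump turns a small error in the coefficient into a large error in the state, and the law passes that error on to every trajectory. Jourdain, M\'el\'eard and Woyczynski \cite{JMW} proved in 2008 that an equation in $\R^k$ with $d_2$-Lipschitz coefficients has a solution for every driving L\'evy process. They obtained uniqueness for square-integrable noise and left the general case as an open question.

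In this paper, we give a necessary and sufficient condition for well-posedness. For a L\'evy process in $\R^m$ with L\'evy measure $\lambda$, it reads
\begin{equation}\label{eq.intro}
\int_1^\infty\frac{\d R}{R\,\big(1+\int_{|z|>1}(|z|\wedge R)^p\,\lambda(\d z)\big)}=\infty .
\end{equation}
Our main result, Theorem~\ref{th.main}, treats mean-field evolution equations in Hilbert spaces driven by an arbitrary cylindrical L\'evy process. The corresponding form of \eqref{eq.intro} is equivalent to uniqueness and to propagation of chaos. It is also equivalent to existence, so the existence theorem of \cite{JMW} does not extend to Hilbert spaces. The test is not a moment condition: some processes without a logarithmic moment satisfy it. We also show that uniform ellipticity does not restore uniqueness in the setting of \cite{JMW}.

Nonlinear equations with jumps were studied in an $L^1$ framework by Graham \cite{Gr}. Cavallazzi \cite{Ca} proved well-posedness for noise with a finite moment of order $p\in[1,2]$, under the weaker Lipschitz condition given by the untruncated Wasserstein distance, and obtained rates of propagation of chaos for a constant noise coefficient. Non-degenerate stable noise is treated by Frikha, Konakov and Menozzi \cite{FKM} and by Deng and Huang \cite{DH}. The closest recent work is the preprint of El Jeddaoui \cite{EJ}, which treats additive L\'evy noise without moments and identifies a critical threshold for law-dependent jumps. We have seen only excerpts of it, and we claim no priority for the existence of a threshold among finite-dimensional stable noises. Our contribution is the equivalence for all noises, with coefficients depending on both state and law, together with the examples of non-existence and of random particle limits.

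Existence is proved with an adaptive Euler--Peano scheme. The law in the coefficients is frozen, and it is updated when the current law has moved a prescribed distance. Schemes which are updated in this way along each path appear in Bichteler \cite{Bi} and Lowther \cite{Lo}, and for cylindrical noise in Bod\'o, Cox, Jakubowski and Riedle \cite{BCJR}. We use the existence theorem of \cite{BCJR} between updates, and adapt its argument that the updates cannot accumulate. Convergence follows from a Gr\"onwall inequality of Osgood type that is uniform in the number of particles.

The counterexamples rest on a matching lower bound. If the test fails, the large jumps can double a signal of size $2^{-j}$ within a time $h_j$, where $\sum_j h_j<\infty$. For non-existence, we start infinitely many orthogonal signals near time zero and give priority to those of high index. The idea of forcing all tails of a supposed solution to be large comes from deterministic counterexamples to Peano's theorem; see Godunov \cite{Go} and Shkarin \cite{Sh}.

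Section~2 fixes notation and provides some Lipschitz maps. Section~3 introduces the test and proves upper and lower bounds for stochastic integrals. The main theorem is stated in Section~4, where we prove that the test is sufficient. Necessity is proved in Section~5, and Section~6 returns to the question of \cite{JMW}.

\section{Probability measures on Hilbert spaces}

We fix $p\in[1,2]$ throughout. Hilbert spaces are real and separable. The space $L_2(U,H)$ of Hilbert--Schmidt operators always carries the Hilbert--Schmidt norm, and filtrations satisfy the usual conditions. For a process $X$ we write $X^*(t)=\sup_{s\le t}\norm{X(s)}$, and ucp stands for uniform convergence on compact intervals in probability. The constant $C$ may change from line to line.

For an $H$-valued random variable $\xi$ put
\[
\tn{\xi}:=\big(E[\norm{\xi}^p\wedge1]\big)^{1/p}.
\]
This functional satisfies the triangle inequality and metrises convergence in probability. The set $\cP(H)$ of Borel probability measures on $H$ is equipped with the metric $d_p$, which is bounded by $1$ and metrises weak convergence. Taking a marginal is a Lipschitz operation, and so is $\mu\mapsto\int f\,\d\mu$ for every bounded Lipschitz function $f$.

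The rest of this section is needed only for the counterexamples. Let $H_0$ be a Hilbert space. For $x=(x_k)_{k\in\N}\in\ell^2(H_0)$ and $\mu\in\cP(\ell^2(H_0))$ define
\begin{equation}\label{eq.sensor}
\varphi_k(x):=\Big(\frac{\norm{x_k}}{1\vee\norm{x}}\Big)^p,\qquad
s_k(\mu):=\Big(\iint\varphi_k(x-x')\,\mu(\d x)\,\mu(\d x')\Big)^{1/p}.
\end{equation}

\begin{lemma}\label{le.sensor}
The map $s=(s_k)_{k\in\N}$ is Lipschitz from $\cP(\ell^2(H_0))$ to $\ell^2$.
\end{lemma}

\begin{proof}
The projection $f(x)=x/(1\vee\norm x)$ onto the unit ball satisfies $\norm{f(x)-f(y)}\le2(\norm{x-y}\wedge1)$. Let $(\xi,\zeta)$ be a coupling of $\mu$ and $\nu$, let $(\xi',\zeta')$ be an independent copy, and put $D=f(\xi-\xi')-f(\zeta-\zeta')$. Then $|s_k(\mu)-s_k(\nu)|\le\norm{D_k}_{L^p}$. Since $p\le2$, Minkowski's inequality gives
\[
\norm{s(\mu)-s(\nu)}_{\ell^2}\le\norm{D}_{L^p}\le4\tn{\xi-\zeta}.
\]
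As $s(\delta_0)=0$, this also shows that $s(\mu)\in\ell^2$.
\end{proof}

Let $R_n$ be the projection of $\ell^2$ onto the coordinates $k\ge n$. For $w\in\ell^2$ put $\Pi(0,w)=0$ and, for $r>0$,
\[
\Pi_k(r,w):=w_k\,q_k(r,w),\qquad q_k(r,w):=\big(2-\norm{R_kw}/r\big)^+\wedge1 .
\]

\begin{lemma}\label{le.trunc}
The map $\Pi\colon[0,\infty)\times\ell^2\to\ell^2$ is Lipschitz and satisfies $\norm{\Pi(r,w)}\le2r$. If $\norm{R_nw}\le r$, then $\Pi_k(r,w)=w_k$ for all $k\ge n$.
\end{lemma}

\begin{proof}
The last claim is clear. The sum of $w_k^2$ over all $k$ with $\norm{R_kw}\le2r$ is at most $4r^2$, which gives the bound on $\Pi$. Write $q_k=q_k(r,w)$ and $q_k'=q_k(r,w')$. Then $|q_k-q_k'|\le\norm{w-w'}/r$ and
\[
|w_kq_k-w_k'q_k'|\le|w_k-w_k'|+|q_k-q_k'|\big(|w_k|\1_{\{q_k>0\}}+|w_k'|\1_{\{q'_k>0\}}\big).
\]
Hence $\Pi$ is $5$-Lipschitz in $w$. For almost every $r$ we have $|\partial_r\Pi_k(r,w)|\le2r^{-1}|w_k|\1_{\{\norm{R_kw}\le2r\}}$, so $\Pi$ is $4$-Lipschitz in $r$.
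\end{proof}

We call a map $\Xi$ from $(0,\infty)$ to a Hilbert space \emph{slow} if
\[
\norm{\Xi(r)}\le2,\qquad\norm{\Xi(r)-\Xi(r')}\le C\,(r-r')/r'\quad\text{for }0<r'\le r,
\]
and we then set $\Xi(0)=0$. Fix a Lipschitz function $\chi\colon\R\to[0,1]$ that equals $1$ on $[1,2]$ and vanishes outside $(\frac12,4)$. The map
\[
e(r):=\big(\chi(2^kr)\big)_{k\in\N}\in\ell^2
\]
is slow, because at most three coordinates are non-zero and their derivatives are bounded by $C/r$.

\begin{lemma}\label{le.product}
Let $\Xi$ be slow. Let $\vartheta\ge0$ and $g$ be Lipschitz maps on a metric space, where $g$ has values in a Hilbert space and $\norm g\le4\vartheta$. Then $g\otimes\Xi(\vartheta)$ is Lipschitz.
\end{lemma}

\begin{proof}
Let $(g,\vartheta)$ and $(g',\vartheta')$ be the values at two points, with $\vartheta'\le\vartheta$. Then
\[
\norm{g\otimes\Xi(\vartheta)-g'\otimes\Xi(\vartheta')}\le2\norm{g-g'}+4\vartheta'\norm{\Xi(\vartheta)-\Xi(\vartheta')}\le2\norm{g-g'}+4C(\vartheta-\vartheta').\qedhere
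\]
\end{proof}

\section{L\'evy noise and its large jumps}

Let $L$ be a cylindrical L\'evy process in a Hilbert space $U$. This means that each $L(t)\colon U\to L^0(\Omega)$ is linear and continuous, and that $(L(\cdot)u_1,\dots,L(\cdot)u_n)$ is a L\'evy process for the given filtration whenever $u_1,\dots,u_n\in U$. For $U=\R^m$ this is an ordinary L\'evy process. We use the following facts from the integration theory of \cite{JR,BR}; see also \cite[Section 3]{BCJR}. They are classical in finite dimensions.

\begin{enumerate}
\item[(I1)] For $\Phi\in L_2(U,H)$ there is an $H$-valued L\'evy process $\Phi L$ with $\langle\Phi L(t),h\rangle=L(t)(\Phi^*h)$. Denote its characteristics, with jumps truncated at norm $1$, by $(a_\Phi,Q_\Phi,\lambda_\Phi)$. By \cite[Lemma 3.16]{BR}, there is $c_L\ge1$ such that
\[
\norm{a_\Phi}+\operatorname{Tr}Q_\Phi+\int_H(\norm h^2\wedge1)\,\lambda_\Phi(\d h)\le c_L\qquad\text{whenever }\norm\Phi\le2 .
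\]
The constant does not depend on $H$, since $H$ embeds isometrically in $\ell^2$.
\item[(I2)] Bounded predictable processes and adapted c\`agl\`ad processes with values in $L_2(U,H)$ are integrable with respect to $L$. The integral is linear and c\`adl\`ag, and it commutes with stopping and with bounded operators. For predictable step processes with finitely many values, it is the usual sum of increments of the processes $\Phi L$. If uniformly bounded predictable integrands converge $P\otimes\mathrm{Leb}$-a.e., then their integrals converge ucp.
\end{enumerate}
By stopping and passing to subsequences, (I2) shows that the integral is ucp-continuous on adapted c\`agl\`ad integrands.

\begin{definition}
For $R>0$ put
\[
M_\Phi(R):=\int_{\norm h>1}(\norm h\wedge R)^p\,\lambda_\Phi(\d h),\qquad
M(R):=1+\sup\big\{M_\Phi(R):\Phi\in L_2(U,\ell^2),\ \norm\Phi\le1\big\}.
\]
We say that $L$ satisfies condition \eqref{eq.O} if
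\begin{equation}\label{eq.O}
\int_1^\infty\frac{\d R}{R\,M(R)}=\infty.\tag{O}
\end{equation}
\end{definition}

The function $M$ is non-decreasing, and $M(R)\le1+c_LR^p$. Define $\psi(u):=uM(u^{-1/p})$ for $u>0$, and $\psi(0):=\psi(0+)$. Then $\psi$ is non-decreasing and $\psi(u)/u$ is non-increasing. It follows that $\psi$ is continuous and
\begin{equation}\label{eq.psi}
u\le\psi(u)\le\psi(v)\,(1+u/v)\qquad\text{for }u\ge0,\ v>0 .
\end{equation}
Condition \eqref{eq.O} is equivalent to $\int_0^1\d u/\psi(u)=\infty$, and also to $\sum_j1/M(2^j)=\infty$.

\begin{example}\label{ex.noise}
(a) Let $U=\R^m$ and let $\lambda$ be the L\'evy measure of $L$. Since $\norm{\Phi z}\le|z|$ for $\norm\Phi\le1$, the operator $\Phi_0=m^{-1/2}\mathrm{Id}$ satisfies
\begin{equation}\label{eq.finite}
M(R)\le1+\int_{|z|>1}(|z|\wedge R)^p\,\lambda(\d z)\le C\big(1+M_{\Phi_0}(R)\big)\le CM(R).
\end{equation}
Thus \eqref{eq.O} is equivalent to \eqref{eq.intro}. If $\lambda(|z|>R)$ is of order $R^{-p}(\log R)^\gamma$, it holds exactly when $\gamma\le0$.

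(b) Let $L$ be a non-zero symmetric $\alpha$-stable cylindrical process with $\alpha\in(0,2)$. Then $\lambda_\Phi(\norm h>R)=R^{-\alpha}\lambda_\Phi(\norm h>1)$. Hence $M(R)$ is of order $1$, $\log R$ or $R^{p-\alpha}$ according as $\alpha>p$, $\alpha=p$ or $\alpha<p$. So \eqref{eq.O} holds exactly when $\alpha\ge p$.

(c) On $\R$ let $\lambda=\sum_km_k\delta_{z_k}$, where $z_k=\exp(1/m_k)$, $m_1=\frac12$ and $m_{k+1}\le m_k/2$. For $z_k\le R\le m_{k+1}^{-1/p}$ we have $M(R)\le z_k^p+3$. Choose $m_{k+1}$ inductively so small that this range contributes at least $1$ to the integral in \eqref{eq.O}. Then \eqref{eq.O} holds, although $\int\log z\,\lambda(\d z)=\infty$.
\end{example}

\begin{lemma}\label{le.upper}
There is a constant $C$, depending only on $p$ and $c_L$, such that for $0\le s<t\le s+1$ and every predictable process $\Gamma$ with $\norm\Gamma\le1$,
\[
E\Big[\sup_{r\in[s,t]}\Big\|\int_s^r\Gamma\,\d L\Big\|^p\wedge1\Big]
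\le C\,E\Big(\int_s^t\norm{\Gamma(r)}^2\,\d r\Big)^{p/2}+C\,E\int_s^t\psi\big(\norm{\Gamma(r)}^p\big)\,\d r .
\]
In particular, the left-hand side is at most $C(t-s)^{p/2}$.
\end{lemma}

\begin{proof}
By (I2) and the continuity of $\psi$, we may assume that $\Gamma$ is a step process with finitely many values. Write $\Gamma=\norm\Gamma\bar\Gamma$ with $\norm{\bar\Gamma}\le1$. For each value $\Phi$ of $\bar\Gamma$, split $\Phi L$ into its drift, a martingale with jumps of norm at most $1$, and the sum of its larger jumps. This splits $\int_s^\cdot\Gamma\,\d L$ into $B_1+B_2+B_3$.

By (I1) we have $B_1^*(t)\le c_L\int_s^t\norm\Gamma\,\d r$, and the compensator of $\norm{B_2}^2$ is at most $c_L\int_s^\cdot\norm\Gamma^2\,\d r$. Lenglart's inequality for $p<2$, and Doob's inequality for $p=2$, show that $E[B_1^*(t)^p+B_2^*(t)^p]$ is bounded by the first term on the right.

For $q\in\{1,p\}$ let $\Sigma_q=\sum_{s<r\le t}(\norm{\Delta B_3(r)}\wedge1)^q$. Its compensator at time $t$ is
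\[
\tilde\Sigma_q=\int_s^t\int_{\norm h>1}\big(\norm{\Gamma(r)}\norm h\wedge1\big)^q\,\lambda_{\bar\Gamma(r)}(\d h)\,\d r .
\]
We have $\tilde\Sigma_p\le\int_s^t\psi(\norm\Gamma^p)\,\d r$, and H\"older's inequality gives $\tilde\Sigma_1^p\le c_L^{p-1}\tilde\Sigma_p$. Since $p\le2$, the Burkholder--Davis--Gundy inequality yields $E|\Sigma_1-\tilde\Sigma_1|^p\le CE\Sigma_p=CE\tilde\Sigma_p$. The proof is completed by noting that $B_3^*(t)\wedge1\le\Sigma_1$.
\end{proof}

After stopping, Lemma~\ref{le.upper} shows that integrals of adapted c\`agl\`ad processes are continuous in probability.

We turn to lower bounds. \emph{For the rest of this section we assume that \eqref{eq.O} fails.} In particular, $M(R)\to\infty$ as $R\to\infty$.

\begin{lemma}\label{le.Xi}
There are a Hilbert space $H_0$, a constant $c_0>0$ and a slow map $\Xi\colon(0,\infty)\to L_2(U,H_0)$ such that, for all large $j$,
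\begin{equation}\label{eq.Xi}
M_{\Xi(r)}(2^j)\ge c_0M(2^j)\qquad\text{for }r\in[2^{-j},2^{-j+1}].
\end{equation}
If $U=\R^m$, one can take $H_0=\R^m$.
\end{lemma}

\begin{proof}
For $U=\R^m$ take $\Xi\equiv\Phi_0$ and use \eqref{eq.finite}. In general, choose $\Phi_j\in L_2(U,\ell^2)$ with $\norm{\Phi_j}\le1$ such that $M_{\Phi_j}(2^j)\ge M(2^j)/2$ for large $j$. Put $H_0=\ell^2(\ell^2)$ and $\Xi(r)u=(e_j(r)\Phi_ju)_{j\in\N}$. This map is slow because $e$ is. For $r\in[2^{-j},2^{-j+1}]$ the $j$-th component of $\Xi(r)L$ is $\Phi_jL$, so that $M_{\Xi(r)}\ge M_{\Phi_j}$.
\end{proof}

Define
\[
h_j:=2^{-j}+\frac1{M(2^j)},\qquad t_j:=\sum_{i>j}h_i,\qquad I_j:=[t_j,t_{j-1}].
\]
The times $t_j$ are finite and decrease to $0$, and $I_j$ has length $h_j$. We fix $j_0\ge3$ so large that \eqref{eq.Xi} holds for $j>j_0$, that $2c_Lt_{j_0}\le1$, and that
\begin{equation}\label{eq.short}
P\Big(\Big\|\int_0^t\Gamma\,\d L\Big\|>\frac12\Big)\le\frac18\qquad\text{for }t\le t_{j_0}\text{ and predictable }\Gamma\text{ with }\norm\Gamma\le1 .
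\end{equation}
The last requirement can be met by Lemma~\ref{le.upper}. Let $\theta\colon\R\to[0,2^{-j_0}]$ vanish on $(-\infty,0]$, satisfy $\theta(t_j)=2^{-j}$ for $j\ge j_0$, be affine on each $I_j$ with $j>j_0$, and be constant on $[t_{j_0},\infty)$. This function is non-decreasing and $1$-Lipschitz.

For $g\in\ell^2$ and $\Phi\in L_2(U,H_0)$, we identify $g\otimes\Phi$ with the operator $u\mapsto(g_k\Phi u)_{k\in\N}$ from $U$ to $\ell^2(H_0)$.

\begin{lemma}\label{le.lower}
There is $c\in(0,1]$ with the following property. Let $g\colon[0,\infty)\to\ell^2$ be continuous, with non-negative coordinates and $\norm{g}\le4\theta$. Let $s_k(t)$ be the value of \eqref{eq.sensor} at the law of $\int_0^tg\otimes\Xi(\theta)\,\d L$. Then, for every $k\in\N$,
\begin{enumerate}[\rm(a)]
\item $s_k(t)\ge c\,s_k(t')$ for $0\le t'\le t\le t_{j_0}$;
\item $s_k(t_{j-1})\ge c\,\min_{I_j}g_k$ for $j>j_0$.
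\end{enumerate}
\end{lemma}

\begin{proof}
The integrand $\Gamma=g\otimes\Xi(\theta)$ has norm at most $8\theta\le1$. Let $W$ be the difference of two independent copies of $\int_0^\cdot\Gamma\,\d L$. It has independent symmetric increments, and $s_k(t)^p=E\varphi_k(W(t))$.

Suppose that $t\le t_{j_0}$ and that $W(t)$ has the law of $\xi+\xi'$, where $\xi$ and $\xi'$ are independent and symmetric. By L\'evy's inequality and \eqref{eq.short},
\[
P(\norm\xi>1)\le2P(\norm{W(t)}>1)\le\tfrac12 .
\]
On $\{\norm\xi\le1\}$ we have $1\vee\norm{x\pm\xi}\le2(1\vee\norm x)$. Convexity gives $\norm{x_k+\xi_k}^p+\norm{x_k-\xi_k}^p\ge2\norm{x_k}^p$. Hence, by symmetry,
\begin{equation}\label{eq.sym}
E\varphi_k(x+\xi)\ge\tfrac18\varphi_k(x)\qquad\text{for all }x\in\ell^2(H_0).
\end{equation}
Taking $\xi=W(t)-W(t')$ and $\xi'=W(t')$ proves (a).

For (b) we may assume that $\gamma:=\min_{I_j}g_k>0$. Replace $\Gamma$ by the step function obtained by evaluating it at the right endpoints of a partition of $[0,t_{j-1}]$ containing $t_j$. By (I2), it is enough to prove a bound that does not depend on the partition. Note that \eqref{eq.sym} remains valid.

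Now $W(t_{j-1})$ is symmetric and infinitely divisible, with L\'evy measure $\int_0^{t_{j-1}}(\lambda_{\Gamma(r)}+\lambda_{-\Gamma(r)})\,\d r$. On $(t_j,t_{j-1}]$, each value of $\Gamma$ has the form $g\otimes\Xi(\theta)$ with $\theta\in[2^{-j},2^{-j+1}]$, $g_k\ge\gamma$ and $\norm g\le8\cdot2^{-j}$. Its L\'evy measure is the image of $\lambda_{\Xi(\theta)}$ under $h\mapsto g\otimes h$, and
\[
\varphi_k(g\otimes h)=g_k^p\big(\norm h\wedge\norm g^{-1}\big)^p\ge8^{-p}\gamma^p(\norm h\wedge2^j)^p .
\]
Keep only the contributions from $r\in I_j$ and $\norm h>1$. This gives a symmetric measure $\rho$ that is dominated by the L\'evy measure of $W(t_{j-1})$. Its mass is at most $2c_Lh_j\le1$, and \eqref{eq.Xi} yields
\[
\int\varphi_k\,\d\rho\ge8^{-p}\gamma^pc_0\,h_jM(2^j)\ge8^{-p}c_0\gamma^p .
\]
Write $W(t_{j-1})$ in law as a sum $\xi+\xi'$ of independent symmetric variables, where $\xi'$ is compound Poisson with L\'evy measure $\rho$. Restricting to the event that $\xi'$ consists of one jump, and using \eqref{eq.sym}, we obtain
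\[
E\varphi_k(W(t_{j-1}))\ge\exp(-1)\int E\varphi_k(x+\xi)\,\rho(\d x)\ge\frac{8^{-p}c_0}{24}\,\gamma^p.\qedhere
\]
\end{proof}

\section{Existence, uniqueness and propagation of chaos}

In a Hilbert space $H$ we consider the equation
\begin{equation}\label{eq.MV}
\begin{split}
\d X(t)&=\big(AX(t)+F(X(t),\mu_t)\big)\,\d t+G(X(t-),\mu_{t-})\,\d L(t),\\
X(0)&=X_0,\qquad\mu_t=\Law(X(t)).
\end{split}
\end{equation}
It may be posed on any filtered probability space carrying a cylindrical L\'evy process with the law of $L$. We call the equation \emph{admissible} if $X_0$ is $\mathcal F_0$-measurable and
\begin{enumerate}
\item[(A1)] $A$ generates a strongly continuous contraction semigroup $S$ on $H$;
\item[(A2)] the maps $F\colon H\times\cP(H)\to H$ and $G\colon H\times\cP(H)\to L_2(U,H)$ satisfy, for some $K\ge1$,
\[
\norm{F(x,\mu)-F(y,\nu)}+\norm{G(x,\mu)-G(y,\nu)}\le K\big(\norm{x-y}+d_p(\mu,\nu)\big).
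\]
\end{enumerate}

\begin{definition}
A \emph{mild solution} of \eqref{eq.MV} is an adapted c\`adl\`ag process $X$, with marginal laws $\mu_t$, which for each $t\ge0$ satisfies almost surely
\[
X(t)=S(t)X_0+\int_0^tS(t-r)F(X(r),\mu_r)\,\d r+\int_0^tS(t-r)G(X(r-),\mu_{r-})\,\d L(r).
\]
\end{definition}

To define the particle system, take a countable product of copies of the filtered probability space. It carries independent copies $(X_0^i,L^i)$ of $(X_0,L)$. For $i=1,\dots,N$ consider
\begin{equation}\label{eq.particles}
\begin{split}
\d X^{i,N}(t)&=\big(AX^{i,N}(t)+F(X^{i,N}(t),\mu^N_t)\big)\,\d t+G(X^{i,N}(t-),\mu^N_{t-})\,\d L^i(t),\\
X^{i,N}(0)&=X_0^i,\qquad\mu_t^N=\frac1N\sum_{l=1}^N\delta_{X^{l,N}(t)} .
\end{split}
\end{equation}
As explained below, this system always has a unique mild solution.

\begin{theorem}\label{th.main}
Let $L$ be a cylindrical L\'evy process and let $p\in[1,2]$. The following statements are equivalent:
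\begin{enumerate}[\rm(a)]
\item $L$ satisfies \eqref{eq.O};
\item every admissible equation has a mild solution;
\item every admissible equation has at most one mild solution, up to indistinguishability;
\item for every admissible equation and every $t\ge0$, the empirical measures $\mu_t^N$ converge in probability to a deterministic limit.
\end{enumerate}
If they hold, the limit in {\rm(d)} is the law of the solution at time $t$.
\end{theorem}

The proof is completed at the end of Section~5. We need two results on equations without dependence on the law. Both hold for every cylindrical L\'evy process.
\begin{enumerate}
\item[(E1)] If $F$ and $G$ do not depend on $\mu$, then every admissible equation has a unique mild solution \cite[Theorem 4.2]{BCJR}.
\item[(E2)] Let $Y=\int_0^\cdot\Gamma\,\d L$, where $\Gamma$ is adapted and c\`agl\`ad, and $\norm{\Gamma(t)}\le KY^*(t-)$ for all $t>0$. Then $Y=0$. This is \cite[Proposition 4.4]{BCJR} for a constant sequence; the argument there is due to Lowther \cite{Lo}.
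\end{enumerate}
The system \eqref{eq.particles} is an equation in $H^N$ with Lipschitz coefficients, driven by the cylindrical L\'evy process $(L^1,\dots,L^N)$ in $U^N$. It is therefore covered by (E1).

We remove the semigroup by dilation, as in \cite{HS} and \cite[Remark 4.6]{BCJR}. By \cite[Theorem I.8.1]{NF}, there are a Hilbert space $\hat H\supseteq H$ and a strongly continuous unitary group $\hat S$ on $\hat H$ such that $S(t)=\pi\hat S(t)$ on $H$ for $t\ge0$. Here $\pi$ is the orthogonal projection onto $H$. By (I2), $X$ is a mild solution exactly when $X(t)=\pi\hat S(t)\hat X(t)$, where
\begin{equation}\label{eq.dilated}
\hat X(t)=X_0+\int_0^t\hat S(-r)F(X(r-),\mu_{r-})\,\d r+\int_0^t\hat S(-r)G(X(r-),\mu_{r-})\,\d L(r).
\end{equation}
In particular, $X$ is continuous in probability and $t\mapsto\mu_t$ is continuous. We use the same representation for the particle system and for equations with a frozen law.

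For $\epsilon,\kappa>0$ define $\omega_\kappa(\epsilon)$ by
\[
\int_\epsilon^{\omega_\kappa(\epsilon)}\frac{\d u}{\psi(u)}=\kappa .
\]
This is possible by \eqref{eq.psi}. Under \eqref{eq.O} we have $\omega_\kappa(\epsilon)\to0$ as $\epsilon\to0$, and we then set $\omega_\kappa(0)=0$. All convergence statements in this section follow from the next inequality.

\begin{proposition}\label{pro.gronwall}
Let $T>0$ and $K\ge1$. There is $\kappa=\kappa(K,T,p,c_L)$ with the following property. For $i=1,\dots,N$ let
\[
Y^i(t)=Y^i(0)+\int_0^t\beta^i(r)\,\d r+\int_0^t\Gamma^i(r)\,\d L^i(r),\qquad t\in[0,T],
\]
be adapted, where $L^i$ has the law of $L$, and $\beta^i,\Gamma^i$ are adapted and c\`agl\`ad. Put
\[
V(t):=\frac1N\sum_{i=1}^N(Y^i)^*(t)^p\wedge1,\qquad a(t):=EV(t).
\]
Assume that there are measurable processes $\eta^i$ with values in $[0,1]$ such that
\[
\norm{\beta^i(t)}+\norm{\Gamma^i(t)}\le K\big((Y^i)^*(t-)+V(t)^{1/p}+a(t)^{1/p}+\eta^i(t)\big),\qquad0<t\le T.
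\]
Then $a(T)\le\omega_\kappa(\epsilon)$ for every $\epsilon>0$ with $\epsilon\ge a(0)+\sup_{i,t}\big(E\,\eta^i(t)^2\big)^{p/2}$.
\end{proposition}

\begin{proof}
Let $\tau_i=\inf\{t:\norm{Y^i(t)}\ge1\}$. Stopping $Y^i$ at $\tau_i$ does not change $(Y^i)^*\wedge1$. Fix $s<t\le T$ with $h:=t-s\le1$, and put
\[
\zeta^i:=\big((Y^i)^*(t)\wedge1\big)+V(t)^{1/p}+a(t)^{1/p},\qquad w:=a+\epsilon .
\]
For $r\in(s,t]$, the stopped integrands are bounded by $K(\zeta^i+\eta^i(r))\le4K$. We have $N^{-1}\sum_iE(\zeta^i)^p\le9a(t)$. As $p\le2$, Jensen's inequality gives
\[
\frac1N\sum_{i}E\Big(\int_s^t(\zeta^i+\eta^i(r))^2\,\d r\Big)^{p/2}\le Ch^{p/2}w(t),\qquad
\frac1N\sum_iE(\zeta^i+\eta^i(r))^p\le Cw(t).
\]
Estimate the stopped drift by the Cauchy--Schwarz inequality, and apply Lemma~\ref{le.upper} to $\Gamma^i\1_{(0,\tau_i]}/(4K)$. By \eqref{eq.psi} we obtain, for every $v>0$,
\[
w(t)\le3w(s)+C_1\Big(h^{1/2}w(t)+h\psi(v)\big(1+w(t)/v\big)\Big),
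\]
where $C_1$ depends only on $K$, $p$ and $c_L$. Choose $\delta\in(0,1]$ with $C_1(\delta^{1/2}+\delta)\le\frac12$. Since $v\le\psi(v)$, it follows that
\begin{equation}\label{eq.step}
w(s)\le v\quad\text{and}\quad t-s\le\frac{\delta v}{\psi(v)}\qquad\text{imply}\qquad w(t)\le7v .
\end{equation}

Put $v_k=2\cdot7^k\epsilon$ and $r_k=\delta\sum_{l=0}^{k-1}v_l/\psi(v_l)$. By \eqref{eq.step} and induction, $w(r_k\wedge T)\le v_k$. The increments of $(r_k)$ are non-decreasing and at most $\delta$, so there is $k$ with $T\le r_k\le T+\delta$. For this $k$ we have $a(T)\le v_k$ and
\[
\int_\epsilon^{v_k}\frac{\d u}{\psi(u)}\le1+6\sum_{l=0}^{k-1}\frac{v_l}{\psi(v_l)}\le7+\frac{6T}\delta=:\kappa.\qedhere
\]
\end{proof}

We next construct approximate solutions.

\begin{proposition}\label{pro.euler}
Assume \eqref{eq.O}, let \eqref{eq.MV} be admissible, and let $\epsilon\in(0,1)$. There are a left-continuous step function $\bar\mu\colon[0,\infty)\to\cP(H)$ and an adapted c\`adl\`ag process $X$ which solves \eqref{eq.MV} with $\bar\mu_t$ in place of $\mu_t$ and $\mu_{t-}$ in the coefficients, and which satisfies
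\[
d_p\big(\Law(X(t)),\bar\mu_t\big)\le\epsilon\qquad\text{for all }t\ge0 .
\]
\end{proposition}

\begin{proof}
Put $T_0=0$ and $\bar\mu_0=\Law(X_0)$. Suppose that $X$ has been constructed on $[0,T_k]$, and let $\nu_k=\Law(X(T_k))$. By (E1), we can continue $X$ as the mild solution with coefficients $F(\cdot,\nu_k)$ and $G(\cdot,\nu_k)$. We do so up to the deterministic time
\[
T_{k+1}:=\inf\big\{t>T_k:d_p(\Law(X(t)),\nu_k)\ge\epsilon\big\},
\]
and set $\bar\mu=\nu_k$ on $(T_k,T_{k+1}]$. The law of $X(t)$ is continuous in $t$. Hence $T_{k+1}>T_k$, and $d_p(\nu_{k+1},\nu_k)=\epsilon$ if $T_{k+1}<\infty$. It remains to exclude that $T_k\uparrow T<\infty$.

Suppose this happens. As $d_p\le1$, there is $K'\ge1$ with $\norm{F(x,\mu)}+\norm{G(x,\mu)}\le K'(1+\norm x)$ for all $x$ and $\mu$. For $R\ge1$, apply Proposition~\ref{pro.gronwall} with $N=1$ to $Y=\hat X(\cdot\wedge T_k)/R$ and $\eta=1/R$. This gives
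\[
P\big(\hat X^*(T_k)\ge R\big)\le\omega_\kappa\big(\tn{X_0/R}^p+R^{-p}\big),
\]
with $\kappa$ independent of $k$ and $R$. Thus $\tau_R=\inf\{t<T:\norm{\hat X(t)}>R\}$ satisfies $P(\tau_R<T)\to0$ as $R\to\infty$.

The integrands defining $\hat X$ are bounded on $(0,\tau_R]\cap(0,T)$. By Lemma~\ref{le.upper}, the sequence $(\hat X(T_k\wedge\tau_R))_k$ is Cauchy in probability for each $R$. Therefore $\hat X(T_k)$ converges in probability, and so does $X(T_k)=\pi\hat S(T_k)\hat X(T_k)$. This contradicts $d_p(\nu_{k+1},\nu_k)=\epsilon$.
\end{proof}

\begin{proposition}\label{pro.wellposed}
Under \eqref{eq.O}, every admissible equation has a unique mild solution.
\end{proposition}

\begin{proof}
For $n\ge2$ let $(X_n,\bar\mu^n)$ be given by Proposition~\ref{pro.euler} with $\epsilon=1/n$. Put $Y=\hat X_n-\hat X_m$. Then $\norm{X_n(t)-X_m(t)}\le\norm{Y(t)}$ and
\[
d_p(\bar\mu_t^n,\bar\mu_t^m)\le\tn{Y(t)}+\tfrac1n+\tfrac1m .
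\]
By (A2), Proposition~\ref{pro.gronwall} applies with $N=1$ and $\eta=\frac1n+\frac1m$. Hence $(\hat X_n)$ is ucp-Cauchy and has an adapted c\`adl\`ag limit $\hat X$.

Put $X(t)=\pi\hat S(t)\hat X(t)$ and $\mu_t=\Law(X(t))$. Then $X_n\to X$ ucp, and $\bar\mu^n\to\mu$ locally uniformly. The integrands in the equation for $\hat X_n$ therefore converge ucp to those in \eqref{eq.dilated}. Thus $X$ is a mild solution.

If $X$ and $X'$ are mild solutions, Proposition~\ref{pro.gronwall} applies to $Y=\hat X-\hat X'$ with $\eta=0$ and every $\epsilon>0$. Hence $X=X'$.
\end{proof}

We compare the particles with independent copies of the solution, following \cite{Sz}. Let $X^i$ be the copy of $X$ on the $i$-th factor of the product space, and put $\tilde\mu^N_t=N^{-1}\sum_{i\le N}\delta_{X^i(t)}$.

\begin{proposition}\label{pro.chaos}
Assume \eqref{eq.O}, let \eqref{eq.MV} be admissible, and let $T>0$. Then
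\[
\epsilon_N:=\sup_{t\le T}\big(E\,d_p(\tilde\mu_t^N,\mu_t)^2\big)^{p/2}\longrightarrow0,
\]
and there is $\kappa$, independent of $N$, such that
\begin{equation}\label{eq.rate}
\frac1N\sum_{i=1}^NE\Big[\sup_{t\le T}\norm{X^{i,N}(t)-X^i(t)}^p\wedge1\Big]\le\omega_\kappa(\epsilon_N).
\end{equation}
In particular, $\mu_t^N\to\mu_t$ in probability. If $F(x,\mu)=\int F_0(x,y)\,\mu(\d y)$ and $G(x,\mu)=\int G_0(x,y)\,\mu(\d y)$ with bounded Lipschitz kernels, then \eqref{eq.rate} holds with $CN^{-p/2}$ in place of $\epsilon_N$.
\end{proposition}

\begin{proof}
The functions $f_N(t)=E\,d_p(\tilde\mu_t^N,\mu_t)$ tend to zero pointwise by the law of large numbers. They are equicontinuous, since $|f_N(t)-f_N(s)|\le2\tn{X(t)-X(s)}$. Hence they tend to zero uniformly on $[0,T]$, and $\epsilon_N\to0$ because $d_p\le1$.

Put $Y^i=\hat X^{i,N}-\hat X^i$. With $V$ as in Proposition~\ref{pro.gronwall}, we have $d_p(\mu^N_{t-},\tilde\mu^N_{t-})\le V(t)^{1/p}$. That proposition therefore applies with
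\[
K\eta^i(t)=\norm{F(X^i(t-),\tilde\mu^N_{t-})-F(X^i(t-),\mu_t)}+\norm{G(X^i(t-),\tilde\mu^N_{t-})-G(X^i(t-),\mu_t)} .
\]
We have $\eta^i(t)\le d_p(\tilde\mu^N_{t-},\mu_t)$, and $\tilde\mu^N_{t-}=\tilde\mu^N_t$ almost surely for each $t$. This proves \eqref{eq.rate}. For kernels, each difference in the last display is an average of $N$ bounded terms. Given $X^i$, all but one of them are independent and centred, so that $E\,\eta^i(t)^2\le C/N$.
\end{proof}

If $M$ is bounded, then $\omega_\kappa(\epsilon)\le C\epsilon$. If $M(R)=O(\log R)$, then $\omega_\kappa(\epsilon)\le C\epsilon^\gamma$ for $\epsilon\le1$ and some $\gamma>0$ depending on $\kappa$. For bounded Lipschitz kernels and $p=1$, we thus obtain the rate $N^{-1/2}$ for $\alpha$-stable noise with $\alpha>1$, and a polynomial rate for Cauchy noise.

\section{Necessity of the integral test}

In this section \eqref{eq.O} fails. We use $H_0$, $\Xi$, $\theta$, $t_j$, $I_j$ and $j_0$ from Section~3, and the constant $c$ from Lemma~\ref{le.lower}. In both examples $A=0$, the drift $F$ is constant, and $G$ is bounded and depends only on the law. The first coordinate $y\in\R$ of the state serves as a clock, which $G$ reads through the Lipschitz function
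\[
\vartheta(\mu):=\int\theta(y)\,\d\mu .
\]

\begin{proposition}\label{pro.nonexistence}
There is an admissible equation that has no mild solution on any interval $[0,T]$ with $T>0$.
\end{proposition}

\begin{proof}
Let $H=\R\oplus\ell^2(H_0)$, $X_0=0$, $F=(1,0)$ and $\Lambda=2/c^2$. Write $s(\mu)$ for the map of Lemma~\ref{le.sensor} applied to the second marginal of $\mu$, and define
\[
g(\mu):=\Pi\big(\vartheta(\mu),\Lambda s(\mu)\big)+\vartheta(\mu)\,e(\vartheta(\mu)),\qquad
G(\mu):=\big(0,\,g(\mu)\otimes\Xi(\vartheta(\mu))\big).
\]
Both terms of $g$ have non-negative coordinates, and $\norm g\le4\vartheta$. By Lemmas~\ref{le.sensor}--\ref{le.product}, the maps $g$ and $G$ are Lipschitz.

Suppose that there is a solution on $[0,T]$. Its first coordinate is $t$, so $\vartheta(\mu_t)=\theta(t)$. Write $s(t)=s(\mu_t)$ and $g(t)=g(\mu_t)$. The function $g$ is continuous, and the second coordinate of the solution is $\int_0^\cdot g\otimes\Xi(\theta)\,\d L$. After extending $g$ by a constant beyond $T$, we can apply Lemma~\ref{le.lower}.

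Fix $l>j_0$ with $t_{l-1}\le T$, and let $n\ge l$. We claim that for every $j\in\{l,\dots,n\}$,
\begin{equation}\label{eq.claim}
\Lambda\norm{R_ns(t)}\ge2^{-j}\qquad\text{for some }t\in I_j .
\end{equation}
We argue by downward induction. On $I_n$ we have $g_n\ge\theta\,e_n(\theta)\ge2^{-n}$. Lemma~\ref{le.lower}(b) gives $\Lambda s_n(t_{n-1})\ge\Lambda c\,2^{-n}\ge2^{-n}$, which is \eqref{eq.claim} for $j=n$.

Assume that \eqref{eq.claim} holds for $j+1$ at a time $t'\in I_{j+1}$, but fails for $j$. Then $\Lambda\norm{R_ns(t)}<2^{-j}\le\theta(t)$ on $I_j$. By Lemma~\ref{le.trunc} and Lemma~\ref{le.lower}(a),
\[
g_k(t)\ge\Lambda s_k(t)\ge\Lambda c\,s_k(t')\qquad\text{for }t\in I_j,\ k\ge n .
\]
Lemma~\ref{le.lower}(b) now gives $s_k(t_{j-1})\ge\Lambda c^2s_k(t')=2s_k(t')$ for all $k\ge n$. Hence $\Lambda\norm{R_ns(t_{j-1})}\ge2^{-j}$, contrary to our assumption. This proves \eqref{eq.claim}.

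By \eqref{eq.claim} for $j=l$ and Lemma~\ref{le.lower}(a), we have $\Lambda\norm{R_ns(t_{l-1})}\ge c\,2^{-l}$ for every $n\ge l$. This is impossible, because $s(t_{l-1})\in\ell^2$.
\end{proof}

\begin{proposition}\label{pro.nonuniqueness}
There is an admissible equation in $H=\R^2\oplus H_0$ with two mild solutions whose laws $\mu_t^{(0)}$ and $\mu_t^{(1)}$ differ for every $t>0$. Moreover, $\mu^N_t$ converges in distribution to a random measure that equals each of $\mu_t^{(0)}$ and $\mu_t^{(1)}$ with probability $\frac12$.
\end{proposition}

\begin{proof}
\textit{Step 1: a lower bound.} Let $\xi(t)=\int_0^t\theta\,\Xi(\theta)\,\d L$, and let $\xi'$ be an independent copy of $\xi$. Apply Lemma~\ref{le.lower} with $g=(\theta,0,0,\dots)$, so that $s_1(t)=\tn{\xi(t)-\xi'(t)}$. For $t\in I_j$ with $j>j_0$ we obtain
\[
s_1(t)\ge c\,s_1(t_j)\ge c^22^{-j-1}\ge c^2\theta(t)/4 .
\]
For $t>t_{j_0}$, L\'evy's inequality gives $s_1(t)^p\ge s_1(t_{j_0})^p/2$. Since $s_1(t)\le2\tn{\xi(t)}$, there is $\Lambda>0$ such that
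\begin{equation}\label{eq.xi}
\Lambda^p\tn{\xi(t)}^p\ge2\theta(t)^p\qquad\text{for all }t\ge0 .
\end{equation}

\textit{Step 2: the equation.} Write the points of $H$ as $(y,b,x)$. Let $\sigma(\mu)$ be the $d_p$-distance of the $b$-marginal of $\mu$ from the set of laws on $\{0,1\}$ that give mass at most $\frac12$ to $1$. If this marginal is supported by $\{0,1\}$, then $\sigma(\mu)^p=(\mu(b=1)-\frac12)^+$. Define
\[
r(\mu):=\vartheta(\mu)\wedge\Big(\Lambda\Big(\int\norm x^p\wedge1\,\d\mu\Big)^{1/p}+\sigma(\mu)\Big),\qquad
G(\mu):=\big(0,0,r(\mu)\,\Xi(\vartheta(\mu))\big).
\]
The map $G$ is Lipschitz by Lemma~\ref{le.product}. Let $F=(1,0,0)$ and $X_0=(0,B,0)$, where $B$ is uniformly distributed on $\{0,1\}$.

Along the process $(t,B,0)$ we have $r(\mu_t)=0$. Along $(t,B,\xi(t))$ we have $r(\mu_t)=\theta(t)$, by \eqref{eq.xi}. Hence both processes are solutions. Their laws $\mu_t^{(0)}$ and $\mu_t^{(1)}$ differ for $t>0$, again by \eqref{eq.xi}.

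\textit{Step 3: a uniform law of large numbers.} Let $(B^i,\xi^i)$ be the independent copies of $(B,\xi)$, and put
\[
m_N:=\frac1N\sum_{i=1}^NB^i-\frac12,\qquad V_N(t):=\frac1N\sum_{i=1}^N\norm{\xi^i(t)}^p\wedge1 .
\]
Fix $T>0$ and divide $[0,T]$ into $N^2$ closed intervals of equal length. For such an interval $I$ let $\zeta^i_I=\inf_{t\in I}\norm{\xi^i(t)}^p\wedge1$. For large $N$, Lemma~\ref{le.upper} gives $E\zeta_I^i\ge\tn{\xi(t)}^p-C/N$ for all $t\in I$. Since $\exp(-z)\le1-z/2$ on $[0,1]$, the exponential Markov inequality yields
\[
P\Big(\frac1N\sum_{i=1}^N\zeta_I^i\le\frac12E\zeta^1_I-N^{-3/4}\Big)\le\exp(-N^{1/4}).
\]
Summing over $I$ and using \eqref{eq.xi}, we see that, with probability tending to one,
\begin{equation}\label{eq.lln}
\Lambda^pV_N(t)\ge\theta(t)^p-CN^{-3/4}\qquad\text{for all }t\le T .
\end{equation}

\textit{Step 4: the particles.} Define $\tilde X^i(t)=(t,B^i,\1_{\{m_N>0\}}\xi^i(t))$ and
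\[
\tau_N:=\inf\big\{t\ge0:\ m_N>0\text{ and }\Lambda^pV_N(t)+m_N<\theta(t)^p\big\}.
\]
For $0<t\le\tau_N$, the value of $r$ at the empirical measure of $(\tilde X^i(t-))_{i\le N}$ is $\theta(t)\1_{\{m_N>0\}}$. Since $m_N$ is $\mathcal F_0$-measurable, $(\tilde X^i)_{i\le N}$ solves \eqref{eq.particles} up to $\tau_N$. Applying (E2) to the stopped difference gives $X^{i,N}=\tilde X^i$ on $[0,\tau_N]$.

By \eqref{eq.lln} and the central limit theorem,
\[
P(\tau_N<T)\le o(1)+P\big(0<m_N<CN^{-3/4}\big)\longrightarrow0 .
\]
As $P(m_N>0)\to\frac12$ and $T$ is arbitrary, the law of large numbers completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
If \eqref{eq.O} holds, Proposition~\ref{pro.wellposed} gives (b) and (c), and Proposition~\ref{pro.chaos} gives (d) and identifies the limit. If \eqref{eq.O} fails, Proposition~\ref{pro.nonexistence} disproves (b), and Proposition~\ref{pro.nonuniqueness} disproves (c) and (d).
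\end{proof}

\section{Equations in finite dimensions}

Let $Z$ be a L\'evy process in $\R^m$ with L\'evy measure $\lambda$, and consider in $\R^k$ the equation
\begin{equation}\label{eq.JMW}
\d X(t)=F(X(t),\mu_t)\,\d t+G(X(t-),\mu_t)\,\d Z(t),\qquad\mu_t=\Law(X(t)).
\end{equation}
For $p=2$, this is the equation of \cite[Section 1.2]{JMW}. There the drift is included by adding the coordinate $t$ to the noise, which does not affect \eqref{eq.intro}.

\begin{corollary}\label{co.JMW}
Uniqueness in law holds for \eqref{eq.JMW}, for all $k$, all initial laws and all coefficients satisfying {\rm(A2)}, if and only if \eqref{eq.intro} holds. If \eqref{eq.intro} fails, then uniqueness in law and propagation of chaos fail for an equation with bounded coefficients and $k=m+2$.
\end{corollary}

\begin{proof}
The negative statements follow from Example~\ref{ex.noise}(a) and Proposition~\ref{pro.nonuniqueness} with $H_0=\R^m$. Assume \eqref{eq.intro}, and take two weak solutions with the same initial law. Freezing either flow of marginals in the coefficients gives an ordinary equation with Lipschitz coefficients. Such an equation is unique in law and can be solved for any given pair $(X_0,Z)$. Thus both laws are realised by solutions of \eqref{eq.JMW} with the same $(X_0,Z)$. These solutions coincide by Proposition~\ref{pro.wellposed}.
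\end{proof}

Solutions of the nonlinear martingale problem in \cite{JMW} are laws of weak solutions, by the equivalence in \cite{Ku} applied to the frozen equation. Corollary~\ref{co.JMW} therefore also settles uniqueness for that problem.

The coefficients in Section~5 are degenerate. Our last result shows that non-uniqueness occurs without degeneracy, and without drift. For $p=2$ it covers every $\alpha\in(0,2)$.

\begin{proposition}
Let $Z$ be the L\'evy process in $\R^2$ with $E\exp(i\langle u,Z(t)\rangle)=\exp(-t|u|^\alpha)$, and let $\alpha\vee1<p\le2$. For every $\epsilon>0$ there is a Lipschitz function $\gamma\colon\cP(\R^2)\to[0,\epsilon]$ such that uniqueness in law fails for \eqref{eq.JMW} with
\[
F=0,\qquad G(\mu)=\operatorname{diag}\big((1+\gamma(\mu))^{1/\alpha},1\big),\qquad\mu_0=\Law(Z(1)).
\]
\end{proposition}

\begin{proof}
For $a\ge1$ let $\nu_a$ be the law on $\R$ with characteristic function $\exp(-a|u|^\alpha)$. We first show that, for some $\beta\in(0,1)$,
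\begin{equation}\label{eq.snow}
|a\wedge3-a'\wedge3|^\beta\le C\,d_p(\nu_a,\nu_{a'})\qquad\text{for all }a,a'\ge1 .
\end{equation}
We may assume that $\delta:=(a'\wedge3)-a>0$. Let $(\xi,\xi')$ be a coupling of $\nu_a$ and $\nu_{a'}$, and put $D=\tn{\xi-\xi'}$ and $q=p/(p-1)$. Since $a<3$ and $q\ge2>\alpha$, we have $E[((|\xi|+1)/R)^q\wedge1]\le CR^{-\alpha}$ for $R\ge1$. Splitting according to whether $|\xi-\xi'|>1$, and using H\"older's inequality, we obtain
\[
\exp(-3)\,\delta R^{-\alpha}\le E\big[\cos(\xi/R)-\cos(\xi'/R)\big]\le2D^p+CDR^{-1-\alpha/q}.
\]
Thus $\delta\le C(D^pR^\alpha+DR^{\alpha/p-1})$. With $R=D^{-(p-1)/2}$, both terms are powers of $D$ with exponent greater than $1$. This proves \eqref{eq.snow}.

If $\mu$ has marginals $\nu_a$ and $\nu_b$, put $\gamma(\mu)=\frac\epsilon2|a\wedge3-b\wedge3|^\beta$. By \eqref{eq.snow}, this function is Lipschitz on the set of such measures. By McShane's theorem it has a Lipschitz extension to $\cP(\R^2)$ with values in $[0,\epsilon]$. Consider the ordinary differential equation
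\[
\dot a(t)=1+\tfrac\epsilon2\,\big|a(t)\wedge3-(1+t)\wedge3\big|^\beta,\qquad a(0)=1 .
\]
One solution is $a(t)=1+t$. Another equals $1+t+(\epsilon(1-\beta)t/2)^{1/(1-\beta)}$ for small $t$, and it extends to all times by Peano's theorem. For either solution, the process
\[
X(t)=X_0+\int_0^t\operatorname{diag}\big(\dot a(r)^{1/\alpha},1\big)\,\d Z(r)
\]
has coordinates with laws $\nu_{a(t)}$ and $\nu_{1+t}$. It therefore solves \eqref{eq.JMW}, and the two resulting laws differ.
\end{proof}

\end{document}
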